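\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rsym}{R_{\mathrm{sym}}}
\newcommand{\Rrow}{R_{\mathrm{row}}}
\newcommand{\Rloc}{R_{\mathrm{loc}}}
\newcommand{\Lp}{\Lambda_{\mathrm{poly}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{On the Fundamental Limits of Matrix Completion Without a Model: Instance-Optimal Prediction for Cold-Start Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the completion of an arbitrary rating matrix with $n$ users, $m$ items and $q$ rating values from randomly revealed entries, when users outnumber items by a polynomial factor. We assume no low rank, no cluster structure and no incoherence. An estimator is called instance-optimal if, on every matrix, its fraction of wrong entries is within $o(1)$ of that of the best estimator that treats the users symmetrically, including one designed with knowledge of that matrix. We show that instance optimality has a sharp threshold: it is possible below $\log_q(n/m)$ revealed ratings per user, and impossible above. For $n\le m^2$, we give a polynomial-time algorithm that is instance-optimal up to one half of this threshold, and we prove that polynomials of degree $n^{\Omega(1)}$ fail beyond one half. For taller matrices, the algorithm works up to $\frac14\log_q n$ ratings per user. The guarantees extend to arbitrary sparse social graphs, where the benchmark may also use the ratings of a user's friends. As an application, we attain in polynomial time the exact recovery condition known for hierarchical similarity graphs, while allowing polynomially many groups with unequal sizes and arbitrary separated rating vectors.
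\end{abstract}

\section{Introduction}
\label{sec:intro}
A recommender system must serve users who have rated only a few items. This is the cold-start problem. Such a user can be served only by borrowing information, either from the ratings of other users or from side information such as a social graph. A basic question is how much can be borrowed, and whether this can be done efficiently.

The existing answers depend on a model. Ahn, Elmahdy, Mohajer and Suh~\cite{AEMS} found the sharp threshold for exact completion when the users form a fixed number of equal groups, the groups form clusters, the rating vectors of a cluster are related by a linear code, and the social graph follows a hierarchical stochastic block model. Their purpose was to weaken the assumptions of earlier models, and they point to algorithms with guarantees for generic matrices as the larger open problem. They end by asking for an efficient algorithm, and for a treatment of arbitrarily many groups of different sizes.

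In this paper we remove the model. An arbitrary matrix cannot be recovered, so the natural goal is to complete each matrix as well as that matrix allows. Consider a genie that is given the entire rating matrix with the names of the users erased, together with all the observations. No method that treats the users symmetrically can do better than this genie, whatever structure the method was designed for. We ask when a single estimator can match the genie on all matrices.

The direct approach is to tabulate the joint frequencies of all $\ell$-tuples of ratings, where $\ell$ is the number of ratings per user. This takes about $m^\ell$ users, and so it handles only bounded $\ell$ when $n$ is polynomial in $m$. We show that the true requirement is about $mq^{\ell}$ users, and that about $mq^{2\ell}+q^{4\ell}$ users suffice in polynomial time. Thus the genie can be matched efficiently up to $\ell=\Theta(\log n)$, the scale at which the thresholds of~\cite{AEMS} lie for tall matrices.

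\subsection{Related Works}
\subsubsection{Connection to Matrix Completion with Graph Side Information}
Sharp thresholds for clustered rating matrices were obtained in~\cite{ALCS,EASM,AEMS}, and efficient algorithms in~\cite{ALCS,EASM,MC2G}. These results concern a fixed number of groups and a specified generative model.

\subsubsection{Connection to Low-Rank Matrix Completion}
Following Cand\`es and Recht~\cite{CR}, it is now known that nuclear norm minimization recovers a $\mu$-incoherent real matrix of rank $r$ from $O(\mu r\log n)$ entries per row, and that this order is optimal~\cite{Hariri,Yan}. Yan et al.~\cite{Yan} also prove an identifiability result of this order over finite fields. These guarantees do not reach the regime studied here. For example, a binary matrix of rank $r$ over $\mathbb F_2$ can have real rank $2^r-1$, while the genie needs only $O(r)$ entries per row to predict it accurately.

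\subsubsection{Connection to Compound Decisions and Mixture Models}
Competing with a genie that knows the parameters up to their order is the compound decision problem of Robbins~\cite{Robbins}. Benchmarks that know the preference model were brought to recommender systems by Kumar et al.~\cite{KRRT} and by Kleinberg and Sandler~\cite{KS}, under cluster or mixture assumptions. A mixture of $k$ discrete distributions can be learned from three samples per user if its components are linearly independent and well conditioned~\cite{AHK}. Without such a condition, the method of~\cite{RSS} uses $2k-1$ samples per user and a number of users exponential in $k$. We do not learn components. We learn the joint law of a short list of ratings.

\subsubsection{Connection to Implicit Moments and Low-Degree Bounds}
Our algorithm stores a tensor of logarithmic order through nested low-dimensional projections. This idea is due to Liu and Li~\cite{LL}, and was developed into a general method by Diakonikolas and Kane~\cite{DK}; the representation is a tensor train~\cite{Oseledets}. These are the closest works in technique. They learn latent variable models with $k$ components from a number of samples polynomial in $k$. Here there are no components, and the exponent of the sample size must be exact. Our computational converse uses the cumulant method of Schramm and Wein~\cite{SW}, in the dual form of Sohn and Wein~\cite{SohnWein}. An analogous barrier for Gaussian mixtures was proved by Even, Giraud and Verzelen~\cite{EGV}.

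\subsection{Main Contributions}
We determine the sharp threshold for instance-optimal matrix completion (Theorem~\ref{thm:it}). We give a polynomial-time instance-optimal algorithm, with a low-degree converse that matches it, including the constant, when $n\le m^2$ (Theorem~\ref{thm:poly}). To our knowledge, no instance-optimal estimator was previously known with a growing number of ratings per user and polynomially many users. We then incorporate arbitrary sparse graphs (Corollary~\ref{cor:graph}), and derive exact recovery with polynomially many groups (Theorem~\ref{thm:exact}).

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\dH$ for the Hamming distance. The $u$th row of $M$ is $M_u$, and $\avg_u$ is the average over $u\in[n]$. For vectors and tensors, $\|\cdot\|$ is the Euclidean norm. For matrices, we write $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Logarithms without a subscript are natural. The letter $c$ denotes a positive constant that depends only on the fixed parameters and may change from line to line. All statements are for sufficiently large $n$.

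\subsection{Paper Outline}
Section~\ref{sec:form} formulates the problem, Section~\ref{sec:main} states the results, and Section~\ref{sec:interp} interprets them. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the achievability and converse proofs. Section~\ref{sec:graph} treats graph side information, and Section~\ref{sec:concl} concludes. The lemmas are proved in the appendices.

\section{Problem Formulation}
\label{sec:form}
Fix an integer $q\ge2$ and a constant $\nu\in(0,1/2)$. Throughout the paper,
\begin{equation}
n^{\nu}\le m\le n^{1-\nu}.
\label{eq:aspect}
\end{equation}
The rating matrix $M\in[q]^{n\times m}$ is arbitrary. Each entry is revealed independently with a known probability $p$. We denote the set of revealed positions by $\Omega$, and the observation by $Y\in([q]\cup\{*\})^{n\times m}$. The mean number of ratings per user is $\ell=pm$, and we assume $\ell\ge n^{-o(1)}$. Noise needs no separate treatment at this point, since a noisy matrix is another matrix in $[q]^{n\times m}$.

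The risk of a possibly randomized estimator $\psi$ is
\[
R(\psi,M)=\frac1{nm}\,\E\,\dH(\psi(Y),M).
\]
An estimator is \emph{symmetric} if $\psi(\Pi Y)$ has the law of $\Pi\psi(Y)$ for every input $Y$ and every permutation $\Pi$ of the rows. In words, it ignores the names of the users. It may use the names of the items freely. Define
\begin{equation}
\Rsym(M)=\inf_{\psi'\text{ symmetric}}R(\psi',M),
\qquad
\mathrm{Reg}(\psi)=\max_{M\in[q]^{n\times m}}\big(R(\psi,M)-\Rsym(M)\big).
\end{equation}
The infimum is taken separately for each $M$, so $\psi'$ may have $M$ built into it and may use unlimited computation. This is the genie of Section~\ref{sec:intro}. We call $\psi$ \emph{instance-optimal} if $\mathrm{Reg}(\psi)\le o(1)$.

A \emph{row rule} applies one map $g:([q]\cup\{*\})^m\to[q]^m$ to every row of $Y$. Let $\Rrow(M)$ be the least risk of a row rule on $M$. Row rules are symmetric, so $\Rsym\le\Rrow$.

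A function $f(Y)$ has \emph{degree at most $D$} if, for each fixed $\Omega$, it is a sum of functions that each depend on at most $D$ revealed values. Its dependence on $\Omega$ is unrestricted. Finally, running times count arithmetic operations and eigendecompositions of matrices of order at most $n$.

\section{Main Results}
\label{sec:main}
The two thresholds are
\begin{equation}
\Lambda=\log_q\frac nm,
\qquad
\Lp=\min\Big\{\frac12\log_q\frac nm,\ \frac14\log_q n\Big\}.
\end{equation}
Both are of order $\log n$, and $\Lp=\Lambda/2$ when $n\le m^2$.

\begin{theorem}[Threshold for Instance Optimality]
\label{thm:it}
Fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] If $pm\le(1-\epsilon)\Lambda$, then some estimator has $\mathrm{Reg}(\psi)\le n^{-c}$.
\item[(b)] If $pm\ge(1+\epsilon)\Lambda$ and $p=o(1)$, then every estimator has $\mathrm{Reg}(\psi)\ge1-1/q-o(1)$.
\end{enumerate}
\end{theorem}

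Random guessing has risk $1-1/q$. Hence the minimax regret jumps from zero to its largest possible value at $p^\star=\log_q(n/m)/m$.

\begin{theorem}[Threshold for Efficient Instance Optimality]
\label{thm:poly}
Fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] If $pm\le(1-\epsilon)\Lp$, then a randomized estimator with running time $n^{O(1)}$ has $\mathrm{Reg}(\psi)\le n^{-c}$. The exponent of the running time is absolute.
\item[(b)] If $(1+\epsilon)\Lambda/2\le pm\le2\Lambda$, then there is a distribution of $M$ with $\E\Rsym(M)\to0$ under which every real function $f$ of degree at most $n^c$ satisfies
\begin{equation}
\big|\E\big[f(Y)\,(\ind[M_{uj}=y]-1/q)\big]\big|\le n^{-c}\,\big(\E f(Y)^2\big)^{1/2}
\quad\text{for all }u,j,y.
\label{eq:lowdeg}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}[Proof sketch]
We first show that the genie is essentially a row rule. It is then enough to learn the joint law of $L\approx\ell$ ratings of a random user. This law is a rescaled average of rank-one tensors of unit norm, and it must be learned to squared error $\eta\approx q^{-L}$. Any such average is approximated to this accuracy by $1/\eta$ of its terms, which leaves about $mq^L$ parameters. This gives Theorem~\ref{thm:it}(a).

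The efficient estimator compresses the tensor one mode at a time, keeping $1/\eta$ principal directions at each step. The discarded directions may carry almost all of the trace. However, the squared error they cause is bounded by the \emph{operator norm} of their second moment matrix. It therefore suffices to estimate one matrix of order $mq$, and then matrices of order $\eta^{-2}$, to operator-norm accuracy $\eta$. This takes about $m\eta^{-2}+\eta^{-4}$ users.

Both converses use users who copy one of $k$ random rating vectors. The genie needs $\log_qk$ ratings per user. The vectors cannot be learned when $k\gg n/m$, and cannot be learned in low degree when $k\gg\sqrt{n/m}$. Sections~\ref{sec:ach} and~\ref{sec:conv} give the complete proofs.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:poly}(b) is unconditional, but it concerns low-degree functions. It is the usual form of evidence for computational hardness, and it is not a lower bound for all polynomial-time algorithms. For $n>m^2$, parts (a) and (b) differ by a factor less than two, which we do not resolve.
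\end{remark}

Now suppose that the estimator also sees a graph $\mathcal G$ on the users with all degrees less than $\Delta=n^{o(1)}$, and a labeling $\phi$ of the users with $n^{o(1)}$ values, such as a hierarchical clustering of $\mathcal G$. Both are fixed before the entries are sampled, and may be related to $M$ in any way. A \emph{local rule} applies one map, for every user $u$, to $\phi(u)$, $Y_u$ and the list of rows $Y_v$ of the neighbors of $u$, taken in a fixed order. Let $\Rloc(M,\mathcal G,\phi)$ be the least risk of a local rule.

\begin{corollary}[Arbitrary Social Graphs]
\label{cor:graph}
If $\Delta pm\le(1-\epsilon)\Lambda$, then one estimator has risk at most $\Rloc(M,\mathcal G,\phi)+o(1)$ for all $M$, $\mathcal G$ and $\phi$. If $\Delta pm\le(1-\epsilon)\Lp$, this holds for a polynomial-time estimator. If $\Delta pm\ge(1+\epsilon)\Lambda$, $\Delta p=o(1)$ and $\Delta$ divides $n$, it holds for no estimator.
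\end{corollary}

Finally, consider the following extension of the model of~\cite{AEMS}. The users form $k$ hidden groups of sizes $n_1,\dots,n_k$, and group $a$ has rating vector $x_a\in[q]^m$. Each revealed entry is independently replaced, with probability $\theta$, by a uniformly chosen different symbol. Users in groups $a$ and $b$ are independently adjacent with probability $Q_{ab}$. Put $I_\theta=\big(\sqrt{1-\theta}-\sqrt{\theta/(q-1)}\big)^2$ and
\begin{equation}
I_{ab}=p\,I_\theta\,\dH(x_a,x_b)+\frac12\sum_{e=1}^k n_e\big(\sqrt{Q_{ae}}-\sqrt{Q_{be}}\big)^2 .
\label{eq:Iab}
\end{equation}

\begin{theorem}[Exact Recovery with Polynomially Many Groups]
\label{thm:exact}
Fix $\delta,\lambda>0$ and $\theta\in[0,1-1/q)$. There is $c_0>0$ with the following property. Suppose that $pm\ge\lambda\log n$, that all $n_a\ge n^{1-c_0}$, that all $Q_{ab}\in[n^{-1-c_0},n^{-1+c_0}]$, and that $\dH(x_a,x_b)\ge\delta m$ for $a\ne b$. If
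\begin{equation}
\sum_{a\ne b}n_a\,e^{-I_{ab}}\to0,
\label{eq:exactcond}
\end{equation}
then a polynomial-time estimator recovers the whole matrix with probability tending to one. It need not know $k$, the group sizes or $Q$.
\end{theorem}

\section{Information-Theoretic Interpretation of the Main Results}
\label{sec:interp}
\subsection{Optimality in Every Generative Model}
Suppose that the rows are drawn independently from a distribution $\pi$ on $[q]^m$. This covers mixtures, hierarchies, quantized low-rank models and nonlinear latent variable models, with any item parameters and with noise included. An estimator that knows $\pi$ gains nothing from the other users, so the Bayes estimator is a row rule. Its risk is therefore at least $\E\Rrow(M)$. By Theorem~\ref{thm:poly}(a), one polynomial-time algorithm attains the Bayes risk of every such model up to $n^{-c}$, without being told which model holds.

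\subsection{Entropy in Place of Rank}
Let $H(M)$ be the entropy of a uniformly chosen row of $M$. Then
\begin{equation}
\Rrow(M)\le H(M)/(pm).
\label{eq:entropy}
\end{equation}
To see this, reveal the ratings of a random user at independent uniform items. Let $H_t$ be the conditional entropy of the $(t+1)$st rating, given the items and the first $t$ ratings. The $H_t$ are nonincreasing and sum to at most $H(M)$. The Bayes error is at most $H_t$, and hence at most $H(M)/(t+1)$. Having $t$ distinct items is no worse, and $\E[1/(B+1)]\le1/(pm)$ for $B\sim\mathrm{Bin}(m,p)$. This proves~\eqref{eq:entropy}.

Thus, in the range of Theorem~\ref{thm:poly}(a), any matrix with $k$ distinct rows is completed to error $\epsilon+o(1)$ in polynomial time from $\epsilon^{-1}\log k$ ratings per user. Its real rank may be as large as $\min\{k,m\}$. Likewise, $\epsilon^{-1}(\log K+r\log q)$ ratings per user suffice for any matrix made of $K$ hidden clusters that each have rank $r$ over $\mathbb F_q$. No separation or incoherence is needed.

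\subsection{Benefit of the Graph}
Corollary~\ref{cor:graph} says that everything a local rule can gain from a graph can be gained without a model of homophily. If the graph is $(\Delta-1)$-regular and friends have equal rows, the argument above improves~\eqref{eq:entropy} by a factor $(1-o(1))\Delta$. The estimator obtains this gain automatically, as it does for any other relation between the rows of friends.

For the hierarchical model of~\cite{AEMS}, the graph term in~\eqref{eq:Iab} is $(\sqrt\alpha-\sqrt\beta)^2\log n/k$ within a cluster. Across clusters of $g$ groups, it is $[(\sqrt\alpha-\sqrt\gamma)^2+(g-1)(\sqrt\beta-\sqrt\gamma)^2]\log n/k$. The grouping and clustering conditions of~\cite{AEMS} thus say that $\min_{a\ne b}I_{ab}\ge(1+\epsilon)\log n$. This implies~\eqref{eq:exactcond} for all $k=o(n^\epsilon)$. Their remaining condition follows from~\eqref{eq:aspect} and $pm\ge\lambda\log n$. We do not prove a converse to Theorem~\ref{thm:exact} for general $Q$ and general group sizes.

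\section{The Achievability Proof}
\label{sec:ach}
In this section $\ell\le(1-\epsilon)\Lambda$. We fix a constant $\zeta>0$ that is sufficiently small in terms of $\epsilon$, $\nu$ and $q$. Let $B\sim\mathrm{Bin}(m,p)$, and let $L$ be the largest even integer with $\PP[B\ge L]\ge n^{-\zeta}$.

\subsection{The Structure of the Rating Distribution}
A \emph{token} is a pair $(j,y)\in\cX=[m]\times[q]$. A random token of user $u$ is $(j,M_{uj})$ with $j$ uniform. Let $P_t$ be the law of $t$ independent random tokens of one uniformly chosen user. Define unit vectors $v_u\in\RR^{\cX}$ and tensors $T_t$ by
\[
v_u(j,y)=\frac{\ind[M_{uj}=y]}{\sqrt m},\qquad T_t=\avg_u v_u^{\otimes t}.
\]
Then $P_t=m^{-t/2}T_t$. Since $|\cX|=mq$, the Cauchy--Schwarz inequality gives, for every tensor $\widehat T$,
\begin{equation}
\|m^{-L/2}\widehat T-P_L\|_1\le q^{L/2}\|\widehat T-T_L\|.
\label{eq:l1l2}
\end{equation}
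We encode a token $w$ as $z=\sqrt m\,e_w$, where $e_w$ is a standard basis vector. For a random token of user $u$,
\begin{equation}
\E z=v_u,\qquad \E zz^\top=\mathrm{diag}\big(\ind[M_{uj}=y]\big)\preceq I.
\label{eq:token}
\end{equation}
Hence a tensor product of $s$ independent encoded tokens has mean $v_u^{\otimes s}$ and second moment matrix at most $I$, for every $s$.

We also use the following elementary fact. Let $a_1,\dots,a_n$ be vectors and let $\bar a$ be the average of a uniform sample of $N$ of them, drawn with or without replacement. Then
\begin{equation}
\E\|\bar a-\avg_ua_u\|^2\le\avg_u\|a_u\|^2/N,
\label{eq:sample}
\end{equation}
because the centered terms have nonpositive expected inner products.

\subsection{The Auxiliary Lemmas}
Choose a uniformly random \emph{pool} of $\lfloor n^{1-\zeta}\rfloor$ users, and put $N_0=\lfloor n^{1-2\zeta}/4\rfloor$. A \emph{training sample} consists of $N_0$ users drawn uniformly from $[n]$ without replacement, each with $L$ independent random tokens.

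\begin{lemma}
\label{lem:train}
We have $2\le L\le\ell+3\sqrt\zeta\log n$ and $\PP[B\ge L]\le n^{-\zeta+o(1)}$. Except with probability $e^{-n^c}$, a training sample can be generated efficiently from the observations of the pool.
\end{lemma}

\begin{lemma}
\label{lem:sym}
For every $M$, we have $\Rsym(M)\ge\Rrow(M)-n^{-c}$.
\end{lemma}

Let $\widehat P$ be a real function on $\cX^L$, and let $\widehat P_t$ be its sum over the last $L-t$ arguments. The \emph{plug-in estimator} works as follows. For a user with $t<L$ revealed ratings, list the corresponding tokens in random order as $w\in\cX^t$. At item $j$, predict a value $y$ that maximizes $\widehat P_{t+1}(w,(j,y))$. For the other users, predict a fixed symbol.

For $J\subseteq[m]$, let $R_J$ and $R_{\mathrm{row},J}$ be defined like $R$ and $\Rrow$, counting only errors in the columns $J$ but still dividing by $nm$.

\begin{lemma}
\label{lem:plug}
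Suppose that $\widehat P$ is computed from the training sample and that $\E\min\{1,\|\widehat P-P_L\|_1\}\le n^{-c}$ for every $M$. Then the plug-in estimator satisfies
\begin{equation}
R_J(\psi,M)\le R_{\mathrm{row},J}(M)+n^{-c}\quad\text{for all $M$ and $J$}.
\label{eq:rowbound}
\end{equation}
\end{lemma}

These three lemmas are proved in Appendices~\ref{app:train}--\ref{app:plug}. They reduce both achievability claims to estimating $P_L$.

\subsection{The Achievability Proof of Theorem~\ref{thm:it}}
Let $K=\lceil q^Ln^\zeta\rceil$, and let $\mathcal C$ be the set of the laws $P_L$ of all $K\times m$ matrices over $[q]$. Then $|\mathcal C|\le q^{Km}$. Sample $K$ rows of $M$ and apply~\eqref{eq:sample} and~\eqref{eq:l1l2}. This is Maurey's sampling argument, and it shows that
\[
\min_{P\in\mathcal C}\|P-P_L\|_1\le\sqrt{q^L/K}\le n^{-\zeta/2}.
\]

Let $\mu$ be the empirical law of the $N_0$ training sequences, and let $\mathcal S$ be the family of sets $\{w:P(w)>P'(w)\}$ with $P,P'\in\mathcal C$. Choose $\widehat P\in\mathcal C$ to minimize $\max_{S\in\mathcal S}|\widehat P(S)-\mu(S)|$. This is Yatracos's minimum distance estimate. It satisfies the deterministic inequality~\cite[Ch.~6]{DL}
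\[
\|\widehat P-P_L\|_1\le3\min_{P\in\mathcal C}\|P-P_L\|_1+4\max_{S\in\mathcal S}|\mu(S)-P_L(S)|.
\]
Given the identities of the training users, their sequences are independent. By~\eqref{eq:sample} and~\eqref{eq:l1l2}, their average law is within $\sqrt{q^L/N_0}$ of $P_L$ in expected $\ell_1$ distance. Hoeffding's inequality and a union bound over $\mathcal S$ now give
\[
\E\|\widehat P-P_L\|_1\le3n^{-\zeta/2}+O\big(\sqrt{Km\log q/N_0}\big).
\]
By Lemma~\ref{lem:train}, $Km/N_0\le(n/m)^{-\epsilon}n^{O(\sqrt\zeta)}\le n^{-c}$. Lemmas~\ref{lem:sym} and~\ref{lem:plug} complete the proof of Theorem~\ref{thm:it}(a). \hfill$\blacksquare$

\subsection{The Achievability Proof of Theorem~\ref{thm:poly}}
Assume now that $\ell\le(1-\epsilon)\Lp$. Set
\[
h=L/2,\qquad \eta=q^{-L}n^{-\zeta},\qquad \rho=\lceil1/\eta\rceil,\qquad d=\max\{mq,\rho^2\}.
\]
Split the training sample into $h+1$ batches of $N=\lfloor N_0/(h+1)\rfloor$ users. By Lemma~\ref{lem:train},
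\[
d/\eta^2\le n^{O(\sqrt\zeta)}\max\{mq^{2\ell},q^{4\ell}\}\le n^{1-\epsilon\nu+O(\sqrt\zeta)}.
\]
Since $N\ge n^{1-3\zeta}$ and $\zeta$ is small,
\begin{equation}
N\ge n^\zeta d/\eta^2.
\label{eq:batch}
\end{equation}

\subsubsection{The Algorithm}
We construct linear maps $F_s$ from $(\RR^\cX)^{\otimes s}$ to spaces of dimension at most $\rho$. For $s=1,\dots,h$, perform the following steps.
\begin{enumerate}
\item[(i)] Let $A_1=I$, and $A_s=F_{s-1}\otimes F_1$ for $s\ge2$.
\item[(ii)] For each user in batch $s$, with encoded tokens $z_1,\dots,z_L$, compute
\[
a=A_s(z_1\otimes\dots\otimes z_s),\qquad a'=A_s(z_{s+1}\otimes\dots\otimes z_{2s}).
\]
Let $\widehat G_s$ be the batch average of $\frac12(aa'^\top+a'a^\top)\,\ind[\|a\|\|a'\|\le d/\eta]$.
\item[(iii)] Let the rows of $C_s$ be orthonormal eigenvectors of $\widehat G_s$ for its $\rho$ largest eigenvalues, or a full eigenbasis if its order is at most $\rho$. Set $F_s=C_sA_s$.
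\end{enumerate}
Let $\widehat H$ be the average over batch $h+1$ of $F_h(z_1\otimes\dots\otimes z_h)\,[F_h(z_{h+1}\otimes\dots\otimes z_L)]^\top$. Put $\widehat T=F_h^\top\widehat HF_h$, viewed as a tensor of order $L$. Run the plug-in estimator with $\widehat P=m^{-L/2}\widehat T$.

By induction, $A_s$ and $F_s$ have orthonormal rows, and $A_s$ has at most $d\le n$ rows. Only $C_1,\dots,C_h$ and $\widehat H$ are stored. On a product vector, $F_s$ is evaluated by the recursion
\[
F_s(b_1\otimes\dots\otimes b_s)=C_s\big(F_{s-1}(b_1\otimes\dots\otimes b_{s-1})\otimes C_1b_s\big).
\]
Each value of $\widehat P_t$ is a multiple of the inner product of $\widehat T$ with a product of standard basis vectors and all-one vectors. Hence the entire estimator runs in time $n^{O(1)}$.

\subsubsection{The Error Analysis}
Let $\Sigma_s=\avg_u v_u^{\otimes s}(v_u^{\otimes s})^\top$, which is $T_{2s}$ viewed as a square matrix, and let $G_s=A_s\Sigma_sA_s^\top$.

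\begin{lemma}
\label{lem:spec}
With probability $1-O(Ln^{-\zeta})$, we have $\|\widehat G_s-G_s\|_{\rm op}\le3\eta$ for all $s\le h$.
\end{lemma}

\begin{lemma}
\label{lem:trunc}
On the event of Lemma~\ref{lem:spec}, $\|\Sigma_h-F_h^\top F_h\Sigma_hF_h^\top F_h\|_F\le2L\sqrt{7\eta}$.
\end{lemma}

The proofs are in Appendices~\ref{app:spec} and~\ref{app:trunc}. It remains to compare $\widehat H$ with $H=F_h\Sigma_hF_h^\top$. Condition on the identities of all training users and on the first $h$ batches. By~\eqref{eq:token}, each summand of $\widehat H$ has expected squared Frobenius norm at most $\rho^2$. Moreover, $\widehat H$ has mean $F_h\Sigma_h'F_h^\top$, where $\Sigma_h'$ is the analogue of $\Sigma_h$ for the last batch. Using~\eqref{eq:sample} for $\Sigma_h'$ and then~\eqref{eq:batch}, we obtain
\[
\E\|\widehat H-H\|_F^2\le(\rho^2+1)/N\le2\eta^2.
\]
So $\|\widehat H-H\|_F\le\sqrt\eta$ except with probability $2\eta$. Together with Lemma~\ref{lem:trunc} and~\eqref{eq:l1l2}, this shows that, with probability $1-O(Ln^{-\zeta})$,
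\[
\|\widehat P-P_L\|_1\le q^{L/2}\big(2L\sqrt{7\eta}+\sqrt\eta\big)=O(Ln^{-\zeta/2}).
\]
Since $L=O(\log n)$, Lemmas~\ref{lem:sym} and~\ref{lem:plug} complete the proof of Theorem~\ref{thm:poly}(a). \hfill$\blacksquare$

\section{The Converse Proof}
\label{sec:conv}
In both converses, $x_1,\dots,x_k$ are independent and uniform in $[q]^m$. Consider the row rule that outputs an $x_a$ agreeing with the revealed ratings, if there is one. For a user who copies one of these vectors, and for any $t$, this rule fails with probability at most
\begin{equation}
\PP[B<t]+kq^{-t},\qquad B\sim\mathrm{Bin}(m,p).
\label{eq:genie}
\end{equation}

\subsection{The Auxiliary Lemma}
Identify $[q]$ with $\ZZ_q$. For vectors or matrices over $\ZZ_q$, write $\chi_\alpha(x)=\exp(2\pi\mathrm i\langle\alpha,x\rangle/q)$. Let $b(\alpha)$ be the number of nonzero rows of a matrix $\alpha$. The joint cumulant of a finite family $(\xi_i)$ of random variables is
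\begin{equation}
\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{S\in\mathcal P}\E\prod_{i\in S}\xi_i,
\label{eq:cum}
\end{equation}
where $\mathcal P$ ranges over the partitions of the index set. It vanishes if the family splits into two nonempty independent subfamilies.

\begin{lemma}
\label{lem:cum}
Let $x$ be a random vector in $\ZZ_q^m$, and let $\tau$ be a function of $x$. Let each row of a matrix $X$ independently copy $x$ with probability $\gamma\le1/2$, and otherwise be a fresh uniform vector. Let $\mathcal A$ be a set of matrices over $\ZZ_q$ that is closed under replacing rows by zero. Then every $f$ in the span of $\{\chi_\alpha(X):\alpha\in\mathcal A\}$ satisfies
\[
|\E[f\tau]|^2\le\E|f|^2\sum_{\alpha\in\mathcal A}(2\gamma^2)^{b(\alpha)}|\kappa_\alpha|^2,
\]
where $\kappa_\alpha$ is the joint cumulant of $\tau$ and the variables $\chi_{\alpha_u}(x)$ for the nonzero rows $\alpha_u$.
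\end{lemma}

The proof is in Appendix~\ref{app:cum}.

\subsection{The Converse Proof of Theorem~\ref{thm:it}}
Let $k=\lceil np\Lambda\rceil$, and let every user independently copy a uniformly chosen $x_a$. Take $t=\ell(1+\epsilon/2)/(1+\epsilon)$ in~\eqref{eq:genie}. Then $\PP[B<t]\to0$ and $t\ge\Lambda+c\ell$, so $kq^{-t}\le2\ell\Lambda q^{-c\ell}\to0$. Hence $\E\Rsym(M)\to0$.

Fix an entry $(u,j)$. With probability at least $1-p-np/k=1-o(1)$, item $j$ is revealed by no user who chose the same index as $u$. This event does not involve the vectors $x_a$. On this event, $M_{uj}$ is uniform given $Y$ and all the indices. Thus every estimator has $\E R(\psi,M)\ge1-1/q-o(1)$. The maximum over $M$ is at least the average, which proves Theorem~\ref{thm:it}(b). \hfill$\blacksquare$

\subsection{The Converse Proof of Theorem~\ref{thm:poly}}
Let $k=\lceil(n/m)^{1/2+\epsilon/4}\rceil$. Independently, each user has a fresh uniform row with probability $1/\Lambda$, and otherwise copies a uniformly chosen $x_a$. Taking $t=(1/2+3\epsilon/8)\Lambda$ in~\eqref{eq:genie} shows that $\E\Rsym(M)\to0$.

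Let $f$ have degree at most $D=n^c$. By symmetry and Fourier expansion on $\ZZ_q$, it suffices to bound $|\E[f\tau]|$ when $\tau$ is a nontrivial character of $M_{11}$. Let $J$ be the set of items revealed by user~1. The event that $1\in J$ or $|J|>D$ has probability at most $2p$, so it contributes at most $(2p\,\E f^2)^{1/2}$. Outside this event, there is no contribution if user~1 has a fresh row, since $\tau$ is then independent of $Y$.

In the remaining case, let $x$ be the vector copied by user~1. Condition on $\Omega$, on the index of $x$, on the entries of $x$ in $J$, and on the identities and rows of all users who copy a vector with another index. The entries of $x$ outside $J$ are still independent and uniform. Each remaining user $u\ne1$ independently copies $x$ with a probability $\gamma\le\Lambda/k$, and otherwise has a fresh row. Apply Lemma~\ref{lem:cum} to the rows of these users. Take for $\mathcal A$ the matrices supported on $\Omega$ with at most $D$ nonzero entries.

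Call an item \emph{free} if it lies outside $J\cup\{1\}$. Suppose that $\kappa_\alpha\ne0$, and that $\alpha$ has $b$ nonzero rows, has $e$ nonzero entries, and meets $w$ free items. Then $b\ge1$, because $\E\tau=0$. We have two further constraints.
\begin{itemize}
\item Each of the $w$ free items is met at least twice, since otherwise every term of~\eqref{eq:cum} has a zero factor. Thus $e\ge2w$.
\item The support of $\alpha$ connects the $b$ rows, the $w$ free items and item~1, since otherwise the variables split into two independent families. Thus $e\ge b+w$.
\end{itemize}
With $s=e-w$, these give $b\le s$ and $e\le2s$. Also, \eqref{eq:cum} gives $|\kappa_\alpha|\le(b+1)^bb!\le(2D)^{2b}$.

There are at most $n^bm^w(3qD^2)^e$ matrices with parameters $(b,e,w)$. Indeed, after the rows and free items are chosen, each nonzero entry has at most $D$ possible rows, $3D$ possible columns and $q$ possible values. Each such matrix is supported on $\Omega$ with probability $(\ell/m)^e$. Their expected contribution to the sum in Lemma~\ref{lem:cum} is therefore at most
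\[
\big(2n\gamma^2(2D)^4\big)^b\,(3qD^2\ell)^e\,m^{-s}\le\xi^s,
\qquad
\xi=\frac{\max\{1,2n\gamma^2\}}m\,(2D)^4(3qD^2\ell)^2.
\]
We have $n\gamma^2/m\le\Lambda^2(n/m)^{-\epsilon/2}$ and $1/m\le n^{-\nu}$, so $\xi\le n^{8c-\epsilon\nu/2+o(1)}$. For each $s$ there are at most $2s^2$ triples $(b,e,w)$. The expected sum is thus at most $\sum_{s\ge1}2s^2\xi^s=O(\xi)$ when $c$ is small. Removing the conditioning by Cauchy--Schwarz gives
\[
|\E[f\tau]|\le O\big(\sqrt p+\sqrt\xi\big)\,(\E f^2)^{1/2}.
\]
For $c=\epsilon\nu/40$, this implies~\eqref{eq:lowdeg}. \hfill$\blacksquare$

\section{Graph Side Information}
\label{sec:graph}
\subsection{The Proof of Corollary~\ref{cor:graph}}
Color the users greedily with at most $\Delta^2$ colors so that users within distance two have different colors. Partition the users by color, degree and label into $K=n^{o(1)}$ classes. Classes with fewer than $n/(K\log n)$ users contain $o(n)$ users in total, and we ignore them.

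For each remaining class, form a matrix whose row for user $u$ is the concatenation of $M_u$ and the rows of the neighbors of $u$. It has $n'=n^{1-o(1)}$ rows and $\Delta'm$ columns, where $\Delta'\le\Delta$. The closed neighborhoods within a class are disjoint, so the entries of this matrix are revealed independently with probability $p$. The matrix satisfies~\eqref{eq:aspect} with $\nu/2$ in place of $\nu$, and its thresholds differ from $\Lambda$ and $\Lp$ by $o(\log n)$.

On this matrix, a local rule is a row rule for the set $J$ of the first $m$ columns. By~\eqref{eq:rowbound}, our estimator makes at most $n'\Delta m\,n^{-c}$ more errors in those columns, in expectation, than any local rule. Summing over the classes proves the first two claims.

For the last claim, let $\mathcal G$ consist of $n/\Delta$ disjoint cliques, and give equal rows to the users of each clique. A clique then acts as one user with sampling probability $1-(1-p)^\Delta=(1-o(1))\Delta p$. The row rule used in~\eqref{eq:genie} becomes a local rule, and the proof of Theorem~\ref{thm:it}(b) applies. \hfill$\blacksquare$

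\subsection{The Proof of Theorem~\ref{thm:exact}}
Note that $k\le n^{c_0}$. The constants $c_1,c_2>0$ below do not depend on $c_0$, provided that $c_0$ is sufficiently small.

\subsubsection{Approximate Completion}
Choose $p_1=\lambda_1\log n/m$ with a constant $\lambda_1>0$ so small that $2p_1\le p$ and $p_1m\le\Lp/2$. By random thinning, form two disjoint sets of observations, each containing every position with probability $p_1$. Let $\widetilde M$ be $M$ with the noise applied to all entries in advance. Run the estimator of Theorem~\ref{thm:poly}(a) on the first set, and call its output $\widehat M$.

Consider the row rule that knows $x_1,\dots,x_k$ and selects one by maximum likelihood. By the Bhattacharyya bound, it errs with probability at most $k(1-p_1I_\theta)^{\delta m}\le n^{-c_1}$. Hence $\E\Rrow(\widetilde M)\le\theta+n^{-c_1}$, and so $\E\dH(\widehat M,\widetilde M)\le(\theta+n^{-c})nm$.

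At a position outside the first set, the noise is independent of $\widehat M$. There, $\widehat M$ differs from $\widetilde M$ with probability $\theta$ if it agrees with $M$, and with probability $1-\theta/(q-1)>\theta$ otherwise. Therefore $\E\dH(\widehat M,M)\le O(n^{-c}+p_1)nm\le n^{1-c_2}m$. By Markov's inequality, with high probability all but $n^{1-c_2/2}$ users are \emph{good}, meaning that $\dH(\widehat M_u,M_u)\le\delta m/20$.

\subsubsection{Recovery of the Rating Vectors}
Call a row of $\widehat M$ a candidate if at least $n^{1-c_0}/2$ rows lie within distance $\delta m/10$ of it. The row of every good user is a candidate. Every candidate lies within $\delta m/10$ of the row of a good user, and so within $3\delta m/20$ of some $x_a$. A maximal set of candidates at mutual distances above $\delta m/2$ thus has exactly one member per group. Assign each user to the nearest member. This classifies all good users correctly.

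For each class and item, take a plurality vote over the second set of observations. Condition on the first set. The votes are then independent, and only an $o(1)$ fraction of each class is misclassified. With high probability, the first set occupies an $o(1)$ fraction of the positions of each group in each column. The expected number of votes is therefore at least $p_1n^{1-c_0}/2\ge n^{\nu/2}$, and the correct symbol leads by a constant fraction in expectation. Chernoff's bound shows that all of $x_1,\dots,x_k$ are recovered exactly with high probability. We may thus analyze the last step as if they were given.

\subsubsection{Recovery of the Groups}
Let $\widetilde\sigma(u)$ be the maximum likelihood label of $u$ from all its ratings. These labels are independent of the graph, and with high probability at most $n^{1-c_1/2}$ of them are wrong. Let $\widehat Q$ be the matrix of empirical edge densities between the resulting classes. The final label of $u$ is an $a$ that maximizes
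\begin{equation}
\log\PP[Y_u\mid x_a]+\sum_{v\ne u}\log\mathrm{Ber}\big(\ind[uv\in\mathcal G];\widehat Q_{a,\widetilde\sigma(v)}\big),
\label{eq:score}
\end{equation}
where $\mathrm{Ber}(\cdot\,;t)$ is the Bernoulli mass function with mean $t$.

With high probability, $\widehat Q$ has entrywise relative error $O(n^{3c_0-c_1/2}+n^{-1/3})$. The two terms come from wrong labels and from Chernoff's bound, respectively. Also with high probability, all degrees are at most $2n^{c_0}$. Replacing $\widehat Q$ by $Q$ then changes every score by $o(1)$. So it suffices to show that, with $Q$ in~\eqref{eq:score}, the true label of every user wins by a margin of at least one.

Fix a user $u$ in group $a$ and a label $b\ne a$, and let $S$ be the score of $b$ minus the score of $a$. Condition on the ratings of the other users, with at most $n^{1-c_1/2}$ wrong labels among them. Then $\E e^{S/2}$ is a product of the following factors.
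\begin{itemize}
\item The ratings of $u$ contribute $(1-pI_\theta)^{\dH(x_a,x_b)}$.
\item A correctly labeled user in group $e$ contributes at most $1-\frac12(\sqrt{Q_{ae}}-\sqrt{Q_{be}})^2$.
\item A wrongly labeled user contributes at most $1+O(n^{-1+2c_0})$.
\end{itemize}
The wrongly labeled users and $u$ itself account for only $o(1)$ of the sum in~\eqref{eq:Iab}. Hence
\[
\PP[S\ge-1]\le e^{1/2}\,\E e^{S/2}=O(e^{-I_{ab}}).
\]
A union bound over $u$ and $b$, together with~\eqref{eq:exactcond}, completes the proof. \hfill$\blacksquare$

\section{Conclusion}
\label{sec:concl}
Below $\log_q(n/m)$ ratings per user, knowledge of the rating model has asymptotically no statistical value: one estimator matches a genie that knows the matrix up to the names of the users. Above this threshold, such knowledge can make the difference between near-perfect prediction and guessing. For $n\le m^2$, the genie can be matched in polynomial time up to half of the threshold, and low-degree functions fail beyond that point. The same approach covers local use of an arbitrary sparse graph.

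Two questions remain open. The first is the exact computational threshold for $n>m^2$. The second is how the thresholds change when the ratings are known to pass through a given noisy channel, where one may expect $\log q$ to be replaced by the channel capacity.

\appendices
\section{Proof of Lemma~\ref{lem:train}}
\label{app:train}
Since $\ell\ge n^{-o(1)}$, we have $\PP[B\ge2]\ge n^{-o(1)}$, and so $L\ge2$. Bernstein's inequality gives $\PP[B\ge\ell+x]\le\exp(-x^2/(2\ell+2x/3))$. As $\ell\le\log_2n$, this implies $L\le\ell+3\sqrt\zeta\log n$. For $t\le L+1$,
\[
\frac{\PP[B=t]}{\PP[B=t+1]}\le\frac{2(t+1)}\ell\le n^{o(1)}.
\]
Hence $\PP[B\ge L]\le n^{o(1)}\PP[B\ge L+2]\le n^{-\zeta+o(1)}$, by the maximality of $L$.

Call a pool user eligible if it has at least $L$ revealed ratings. By Chernoff's bound, there are at least $N_0$ eligible users except with probability $e^{-n^c}$. Select $N_0$ of them in random order. The pool is uniform and the numbers of ratings are i.i.d., so the selected users form a uniform sample from $[n]$ without replacement. Given these users and their numbers of ratings, their sets of revealed items are independent and uniform.

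For each selected user, order the revealed items randomly and generate $L$ draws as follows. If $i$ distinct items have been drawn so far, repeat a uniformly chosen one of them with probability $i/m$. Otherwise, take the next unused item. Each draw is then uniform on $[m]$ and independent of the earlier draws. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:sym}}
\label{app:sym}
A symmetric estimator has the same risk on all row permutations of $M$. We may therefore give user $u$ the row $M_{\Pi(u)}$, where $\Pi$ is a uniform permutation. Let $Z_u$ be an additional random token of user $u$, and let $W_u=(Y_u,Z_u)$. The risk is at least the Bayes error for the rating in $Z_1$, given its item and $Y$. With $Y_1$ in place of $Y$, this Bayes error equals $\Rrow(M)$. By Pinsker's inequality,
\begin{equation}
\Rsym(M)\ge\Rrow(M)-\sqrt{I(Z_1;Y\mid Y_1)/2}.
\label{eq:pinsker}
\end{equation}
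Write $Z=(Z_u)_u$ and $W=(W_u)_u$. Exchangeability and subadditivity of entropy give $H(Z\mid Y)\le nH(Z_1\mid Y)$ and $H(Y)\le nH(Y_1)$. Therefore
\[
nI(Z_1;Y\mid Y_1)\le nH(W_1)-H(W)=\sum_uI(W_u;W_1,\dots,W_{u-1})\le\sum_uI\big(W_u;\Pi(1),\dots,\Pi(u-1)\big).
\]

Fix $u$ and condition on the items that appear in $W_u$, which are independent of $\Pi$. Let $P$ be the law of the ratings at these items. Given $\Pi(1),\dots,\Pi(u-1)$, their law $P'$ is the empirical law of the $n-u+1$ remaining rows, which form a uniform sample. If user $u$ has fewer than $L$ revealed ratings, then $P$ has at most $q^L$ atoms. Applying~\eqref{eq:sample} to each atom gives
\[
\E\,\mathrm{KL}(P'\|P)\le\sum_{y:P(y)>0}\frac{\E(P'(y)-P(y))^2}{P(y)}\le\frac{q^L}{n-u+1}.
\]
In all cases $P'\le nP$, so the divergence is at most $\log n$. Consequently,
\[
I(Z_1;Y\mid Y_1)\le\frac{q^L(1+\log n)}n+\PP[B\ge L]\log n\le n^{-c}
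\]
by Lemma~\ref{lem:train}. Substituting into~\eqref{eq:pinsker} proves the lemma. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:plug}}
\label{app:plug}
Condition on the pool, its observations and $\widehat P$. The plug-in prediction is then a fixed randomized row rule $g$. We first bound its risk on fresh observations.

Consider a uniform user with exactly $t<L$ revealed ratings. Let $P'$ be the law of its revealed tokens in random order, followed by one random token. The laws $P'$ and $P_{t+1}$ differ only through repetitions among the first $t$ items. So $\|P'-P_{t+1}\|_1\le L^2/m$. Summing out arguments does not increase the $\ell_1$ norm, and hence
\[
\|\widehat P_{t+1}-P'\|_1\le\|\widehat P-P_L\|_1+L^2/m.
\]
For each $(w,j)$, the optimal row rule selects a maximizer $y^*$ of $P'(w,(j,\cdot))$, while $g$ selects a maximizer $\widehat y$ of $\widehat P_{t+1}(w,(j,\cdot))$. Thus
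\[
P'(w,(j,y^*))-P'(w,(j,\widehat y))\le\sum_y\big|\widehat P_{t+1}(w,(j,y))-P'(w,(j,y))\big|.
\]
Summing over $(w,j)$ and averaging over $t$, we obtain
\[
R(g,M)-\Rrow(M)\le\min\{1,\|\widehat P-P_L\|_1\}+L^2/m+\PP[B\ge L].
\]
The optimal row rule is optimal in each column separately. Hence the excess risk is nonnegative in every column, and the same bound holds for $R_J(g,M)-R_{\mathrm{row},J}(M)$.

The observations of the users outside the pool are independent of $g$. The pool contributes at most $n^{-\zeta}$ to the risk, and a failure to generate the training sample contributes at most $e^{-n^c}$. Taking expectations and using Lemma~\ref{lem:train} proves~\eqref{eq:rowbound}. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:spec}}
\label{app:spec}
Fix $s$. Condition on the identities of all training users and on the tokens of the earlier batches, so that $A_s$ is fixed. For a user $u$ in batch $s$, the vectors $a$ and $a'$ are i.i.d.\ with mean $A_sv_u^{\otimes s}$. By~\eqref{eq:token}, $\E aa^\top\preceq I$, and hence $\E\|a\|^2\le d$. We bound three sources of error by $\eta$ each.

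\emph{Truncation.} Let $\mathcal E$ be the event $\|a\|\|a'\|>d/\eta$. Markov's inequality gives $\PP[\mathcal E]\le\eta^2$. For every unit vector $x$,
\[
\big|\E\big[\langle x,a\rangle\langle x,a'\rangle\ind_{\mathcal E}\big]\big|\le\big(\E\langle x,a\rangle^2\,\E\langle x,a'\rangle^2\big)^{1/2}\,\PP[\mathcal E]^{1/2}\le\eta.
\]
So the conditional mean of $\widehat G_s$ is within $\eta$ of $A_s\Sigma_s'A_s^\top$ in operator norm, where $\Sigma'_s$ is the analogue of $\Sigma_s$ for batch $s$.

\emph{Fluctuation.} Each summand $X$ of $\widehat G_s$ satisfies $\|X\|_{\rm op}\le d/\eta$ and
\[
\E X^2\preceq\tfrac12\,\E\big[\|a'\|^2aa^\top+\|a\|^2a'a'^\top\big]\preceq dI.
\]
We use the matrix Bernstein inequality~\cite{Tropp}. For independent centered symmetric matrices $X_i$ of order at most $d$, with $\|X_i\|_{\rm op}\le\beta$ and $\|\sum_i\E X_i^2\|_{\rm op}\le\sigma^2$, it states that
\[
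\PP\Big[\Big\|\sum_iX_i\Big\|_{\rm op}\ge t\Big]\le2d\exp\Big(-\frac{t^2}{2\sigma^2+2\beta t/3}\Big).
\]
Take $\beta=2d/\eta$, $\sigma^2=Nd$ and $t=N\eta$. By~\eqref{eq:batch}, $\widehat G_s$ is within $\eta$ of its conditional mean except with probability $2d\exp(-n^\zeta/4)$.

\emph{Choice of the batch.} By~\eqref{eq:sample} and Markov's inequality, $\|\Sigma_s'-\Sigma_s\|_F\le\eta$ except with probability $1/(N\eta^2)\le n^{-\zeta}$. Multiplication by $A_s$ and $A_s^\top$ does not increase this norm.

Adding the three errors and taking a union bound over $s$ proves the lemma. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:trunc}}
\label{app:trunc}
We first record an inequality for arbitrary vectors $r_u$ and $b_u$:
\begin{equation}
\|\avg_u r_u\otimes b_u\|^2\le\|\avg_ur_ur_u^\top\|_{\rm op}\,\avg_u\|b_u\|^2.
\label{eq:key}
\end{equation}
It is the bound $\|UV^\top\|_F\le\|U\|_{\rm op}\|V\|_F$ for the matrices with columns $r_u/\sqrt n$ and $b_u/\sqrt n$.

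Define the retained and discarded vectors
\[
w_{u,s}=F_s^\top F_sv_u^{\otimes s},\qquad r_{u,s}=A_s^\top(I-C_s^\top C_s)A_sv_u^{\otimes s}.
\]
Since $F_s^\top F_s$ is an orthogonal projection, $\|w_{u,s}\|\le1$. The matrix $G_s$ is positive semidefinite with trace at most one, so its $(\rho+1)$st eigenvalue, if there is one, is at most $\eta$. By Weyl's inequality, every discarded eigenvalue of $\widehat G_s$ is at most $4\eta$. The quadratic form of $G_s$ on the discarded eigenspace is therefore at most $7\eta$. That is,
\begin{equation}
\|\avg_ur_{u,s}r_{u,s}^\top\|_{\rm op}\le7\eta.
\label{eq:resid}
\end{equation}

We have $v_u=w_{u,1}+r_{u,1}$. For $s\ge2$, the definition of $A_s$ gives $w_{u,s-1}\otimes w_{u,1}=w_{u,s}+r_{u,s}$. Hence $w_{u,s-1}\otimes v_u-w_{u,s}=w_{u,s-1}\otimes r_{u,1}+r_{u,s}$, and telescoping yields
\[
v_u^{\otimes h}-w_{u,h}=r_{u,1}\otimes v_u^{\otimes(h-1)}+\sum_{s=2}^h\big(w_{u,s-1}\otimes r_{u,1}+r_{u,s}\big)\otimes v_u^{\otimes(h-s)}.
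\]
Substitute this into
\[
\Sigma_h-F_h^\top F_h\Sigma_hF_h^\top F_h=\avg_u\Big[(v_u^{\otimes h}-w_{u,h})\otimes v_u^{\otimes h}+w_{u,h}\otimes(v_u^{\otimes h}-w_{u,h})\Big].
\]
The result is a sum of $2(2h-1)<2L$ averages. After reordering the tensor factors, each has the form $\avg_ur_{u,s}\otimes b_u$ with $\|b_u\|\le1$. By~\eqref{eq:key} and~\eqref{eq:resid}, each has norm at most $\sqrt{7\eta}$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:cum}}
\label{app:cum}
Write $\beta\sqsubseteq\alpha$ if $\beta$ is obtained from $\alpha$ by replacing some rows, possibly none, by zero. A fresh row makes any nontrivial character of that row have mean zero. So $\E[\chi_\alpha(X)\mid x]=\gamma^{b(\alpha)}\prod_u\chi_{\alpha_u}(x)$. Expand the joint moment with $\tau$ into cumulants, and group the partitions by the block that contains $\tau$. This gives
\begin{equation}
\E[\tau\chi_\alpha(X)]=\sum_{\beta\sqsubseteq\alpha}\gamma^{b(\beta)}\kappa_\beta\,\E\chi_{\alpha-\beta}(X).
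\label{eq:rec}
\end{equation}
Define
\[
h_\beta=\overline{\chi_\beta(X)}\prod_{u:\beta_u\ne0}\frac{\ind[\text{row $u$ is fresh}]}{1-\gamma},
\qquad
h=\sum_{\beta\in\mathcal A}\gamma^{b(\beta)}\kappa_\beta h_\beta.
\]
Averaging over the fresh rows shows that $\E[h_\beta\chi_\alpha(X)]=\ind[\beta\sqsubseteq\alpha]\,\E\chi_{\alpha-\beta}(X)$. By~\eqref{eq:rec}, $\E[fh]=\E[f\tau]$ for every $f$ in the stated span.

If $\beta\ne\beta'$, they differ in a row that must be fresh whenever $h_\beta\overline{h_{\beta'}}\ne0$. Thus the $h_\beta$ are orthogonal. Moreover, $\E|h_\beta|^2=(1-\gamma)^{-b(\beta)}\le2^{b(\beta)}$. The Cauchy--Schwarz inequality $|\E[fh]|^2\le\E|f|^2\,\E|h|^2$ now proves the lemma. \hfill$\blacksquare$

\end{document}
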